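\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof:  }}
\newcommand{\remark}{{\bf Remark:  }}
\newcommand{\example}{{\bf Example:  }}
\newcommand{\hb}{\newline\hspace*{\fill}$\blacksquare$}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\Imm}{{\rm Im}\,}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ow}{\overline{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\parindent0pt

\title{\bf Coefficient quivers, self-extensions, and sparse normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every indecomposable representation $M$ of a quiver over an algebraically closed field is shown to be given by matrices with at most $\dim M-1+\dim\Ext^1(M,M)$ non-zero entries. The bound is attained for every Schur root, and its last term cannot be replaced by any function of the Euler form. Variants for filtered representations and for projective presentations are obtained.
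\end{abstract}

\section{Introduction}

Since the indecomposable representations of a wild quiver cannot be listed, one looks for uniform statements on the shape of their matrices. The most basic question of this kind is how many non-zero entries these matrices need. The entries are recorded in the coefficient quiver, which is connected for an indecomposable representation $M$. Hence at least $\dim M-1$ entries are needed, and $M$ is called a tree module if this number suffices.\\[1ex]
C.~M.~Ringel proved in \cite{Ri2} that indecomposables without self-extensions are tree modules, and he conjectured in \cite[Problem 9]{Ri3} that every positive root is the dimension vector of a tree module. Tree modules have since been constructed for imaginary Schur roots and for isotropic roots \cite{We1}, for the real roots of certain wild quivers \cite{Wi}, and in exceptional tubes \cite{Ki}. For several classes of roots, families of indecomposables are described in \cite{KW} as deformations of tree modules.\\[1ex]
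These results concern particular representations or families. The problem of estimating the number of entries for an arbitrary indecomposable $M$ is raised by T.~Weist in \cite{We2}, in connection with Ringel's conjecture. There are two natural candidates for a bound on the number of entries in excess of $\dim M-1$. The first is the number $1-\langle d,d\rangle$ of parameters of the indecomposables of the dimension type $d$ of $M$ (see \cite{Ka}), and the second is $\dim\Ext^1(M,M)$. They agree if $M$ has trivial endomorphism ring, and both vanish in the situation of Ringel's theorem.\\[2ex]
This note shows that the second candidate is always a bound, and that the first is not. We prove:\\[1ex]
{\it Every indecomposable representation $M$ of a quiver over an algebraically closed field has a basis whose coefficient quiver consists of a tree, with all coefficients equal to $1$, and at most $\dim\Ext^1(M,M)$ further arrows.}\\[1ex]
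No assumption is made on the quiver, on the root, or on the position of $M$ in the representation variety.\\[1ex]
After fixing notation in section \ref{defs}, we prove in section \ref{reduction} an estimate for the conjugation action of an algebra on a bimodule (Theorem \ref{general}). The method is the reduction of matrix problems developed in \cite{Dr,CB,Be,Se}. That the entries normalized to $1$ in such a reduction link the basis vectors like a tree is known (see \cite{Se,XZ}). What is added here is a count of all the other entries: each of them lowers the codimension of the orbit in the remaining problem. For this count it suffices to triangularize loops, so that the normal forms for centralizers used in \cite{Be,Se} can be avoided.\\[1ex]
The statement above is deduced in section \ref{quivers} (Theorem \ref{main}), together with a refinement for filtered representations (Theorem \ref{filtered}). Section \ref{lower} contains the lower bounds: the estimate is exact for a general representation of any Schur root (Proposition \ref{sharp}), and there is no estimate in terms of $\langle d,d\rangle$ alone (Proposition \ref{jordan}). In section \ref{pres}, we give the analogous result for projective presentations over finite dimensional algebras (Theorem \ref{presentations}).\\[2ex]
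Ringel's conjecture itself is not settled by these results, since the tree obtained by deleting the additional arrows may define a decomposable representation.

\section{Definition of the cycle number}\label{defs}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. All algebras, modules and representations are finite dimensional over $k$.\\[1ex]
Let $Q$ be a finite quiver with vertex set $I$; loops and oriented cycles are allowed. For $d,e\in{\bf N}I$, the Euler form is
$$\langle d,e\rangle=\sum_{i\in I}d_ie_i-\sum_{\alpha:i\rightarrow j}d_ie_j.$$
Given vector spaces $M_i$ of dimension $d_i$, the representations of $Q$ on these spaces are the points $M=(M_\alpha)_\alpha$ of
$$R_d=\bigoplus_{\alpha:i\rightarrow j}\Hom_k(M_i,M_j),$$
and their isomorphism classes are the orbits of $G_d=\prod_i\GL(M_i)$. We write $\dim M=\sum_id_i$. By \cite[2.1]{Ri1}, the map
\begin{equation}\label{ringelmap}
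\bigoplus_{i\in I}\End_k(M_i)\rightarrow R_d,\qquad (x_i)_i\mapsto(x_jM_\alpha-M_\alpha x_i)_{\alpha:i\rightarrow j}
\end{equation}
has kernel $\End_Q(M)$ and cokernel $\Ext^1_Q(M,M)$. Thus
\begin{equation}\label{euler}
\dim\Ext^1_Q(M,M)=\dim\End_Q(M)-\langle d,d\rangle.
\end{equation}
We call $M$ a Schur representation if $\End_Q(M)=k$. If such a representation exists, $d$ is called a Schur root, and the Schur representations then form a dense open subset of $R_d$.\\[1ex]
A basis $B$ of $M$ always means a union of bases of the spaces $M_i$. The coefficient quiver $\Gamma(M,B)$ has vertex set $B$. It has one arrow $b\rightarrow c$ for each arrow $\alpha$ of $Q$ such that $c$ occurs in $M_\alpha(b)$ with non-zero coefficient.

\begin{definition} The cycle number of a finite quiver $\Gamma$ is
$$z(\Gamma)=\#\{\mbox{arrows}\}-\#\{\mbox{vertices}\}+\#\{\mbox{connected components}\}.$$
The cycle number $z(M)$ of a representation $M$ is the minimum of $z(\Gamma(M,B))$ over all bases $B$ of $M$.
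\end{definition}

The number $z(\Gamma)$ is the least number of arrows whose removal turns the underlying graph of $\Gamma$ into a forest. It is also the dimension of the kernel of the boundary map ${\bf F}_2^{\{{\rm arrows}\}}\rightarrow{\bf F}_2^{\{{\rm vertices}\}}$.\\[1ex]
The components of $\Gamma(M,B)$ span direct summands of $M$. For indecomposable $M$, all coefficient quivers are therefore connected, and the least possible number of non-zero matrix entries is $\dim M-1+z(M)$.

\begin{lemma}\label{rescale} Let $T$ be a spanning tree of $\Gamma(M,B)$. After rescaling the elements of $B$, all arrows of $T$ have coefficient $1$.
\end{lemma}

\proof Choose a root of $T$, and treat the other vertices in the order of their distance from it. Rescale each of them so that the arrow joining it to its predecessor has coefficient $1$.\hb

\section{Reduction of matrix problems}\label{reduction}

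\subsection{Statement of the estimate}

\begin{definition}\label{mp} A matrix problem consists of an algebra $A$, a complete set $(e_b)_{b\in B}$ of primitive orthogonal idempotents of $A$, an $A$-bimodule $W$, and a basis ${\cal E}$ of $W$, subject to the following conditions:
\begin{enumerate}
\item Each $\varepsilon\in{\cal E}$ lies in $e_cWe_b$ for some $b,c\in B$. We regard it as an arrow $\varepsilon:b\rightarrow c$.
\item The bimodule $W$ has a composition series consisting of coordinate subspaces, that is, of subspaces spanned by subsets of ${\cal E}$.
\end{enumerate}
\end{definition}

The support of $m\in W$ is the set of all $\varepsilon\in{\cal E}$ which occur in $m$. It is the set of arrows of a quiver $\Gamma(m)$ with vertex set $B$. The unit group $A^\times$ acts on $W$ by conjugation, and we write $[x,m]=xm-mx$ for $x\in A$.

\begin{theorem}\label{general} For every matrix problem and every $m\in W$, there exists $g\in A^\times$ such that
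$$z(\Gamma(gmg^{-1}))\leq\dim W/[A,m].$$
\end{theorem}

The proof brings $m$ into shape one composition factor at a time. The intermediate situations are described by the following notion, in which $u$ is the part of $m$ which has already been treated, and $\Lambda$ consists of the base changes which are still allowed.

\begin{definition}\label{stage} A stage is a tuple $(\Lambda,U,u,\pi)$ consisting of a unital subalgebra $\Lambda\subset A$, a $\Lambda$-subbimodule $U\subset W$, an element $u\in W$, and a partition $\pi$ of $B$, such that:
\begin{enumerate}
\item[{\rm (S1)}] For each block $P$ of $\pi$, the element $f_P=\sum_{b\in P}e_b$ is a primitive idempotent of $\Lambda$, and $[f_P,u]=0$.
\item[{\rm (S2)}] The $\Lambda$-bimodule $U$ has a composition series consisting of coordinate subspaces.
\item[{\rm (S3)}] We have $[\Lambda,u]\subset U$.
\end{enumerate}
\end{definition}

For $g\in\Lambda^\times$ and $w\in U$, we have
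\begin{equation}\label{action}
g(u+w)g^{-1}=u+[g,u]g^{-1}+gwg^{-1},
\end{equation}
so that $\Lambda^\times$ acts on the affine space $u+U$. For $m\in u+U$, let $Z_\Lambda(m)$ be the space of all $x\in\Lambda$ with $[x,m]=0$. The defect of $m$ at the given stage is
\begin{equation}\label{defect}
\kappa=\dim U/[\Lambda,m]=\dim U-\dim\Lambda+\dim Z_\Lambda(m).
\end{equation}
It depends only on the $\Lambda^\times$-orbit of $m$.\\[1ex]
We call a subset $T\subset{\cal E}$ a $\pi$-forest if the unoriented graph with vertex set $\pi$ and edge set $T$ has no cycles, where loops and pairs of parallel edges count as cycles. Here an arrow $b\rightarrow c$ joins the blocks containing $b$ and $c$.

\begin{proposition}\label{induction} Let $(\Lambda,U,u,\pi)$ be a stage, and let $m\in u+U$ have defect $\kappa$. Then there exists $g\in\Lambda^\times$ such that the support of $gmg^{-1}-u$ is the union of a $\pi$-forest and at most $\kappa$ further arrows.
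\end{proposition}

Theorem \ref{general} is the case $\Lambda=A$, $U=W$, $u=0$, with $\pi$ the partition into singletons.

\subsection{Simple subquotients}

We fix a stage $(\Lambda,U,u,\pi)$ and denote by $J$ the radical of $\Lambda$. Since $k$ is algebraically closed, $\Lambda/J$ is the product of the algebras $\End_k(L)$, where $L$ runs through the simple $\Lambda$-modules. In particular, $\Lambda^\times$ maps onto the product of the groups $\GL(L)$. Being primitive, each $f_P$ acts with rank one on exactly one simple module and annihilates the others. Every simple module $L$ is thus the direct sum of its non-zero subspaces $f_PL$, which we call its coordinate lines.\\[1ex]
Let $U_2\subset U_1$ be successive terms of a series as in (S2). The simple bimodule $S=U_1/U_2$ can be identified with $\Hom_k(L,L')$ for simple modules $L$ and $L'$. It is annihilated by $J$ on both sides, and it is the direct sum of the spaces
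$$f_{P'}Sf_P=\Hom_k(f_PL,f_{P'}L'),$$
which have dimension at most one. The classes of the elements of ${\cal E}$ in $U_1\setminus U_2$ form a basis of $S$, and each of them lies in one of these spaces. Consequently:
\begin{equation}\label{lines}
\mbox{each non-zero $f_{P'}Sf_P$ is spanned by the class of an arrow from $P$ to $P'$.}
\end{equation}
In particular, any sum of such spaces has a coordinate subspace as its inverse image in $U_1$.

\begin{lemma}\label{refine} Let $\Lambda'\subset\Lambda$ be a unital subalgebra. Suppose that every simple $\Lambda$-module has a composition series over $\Lambda'$ whose terms are sums of coordinate lines. Then a series as in {\rm (S2)} can be refined to a composition series of $\Lambda'$-bimodules consisting of coordinate subspaces.
\end{lemma}

\proof Consider one factor $S=\Hom_k(L,L')$, and let $0=L_0\subset\ldots\subset L_p=L$ and $0=L'_0\subset\ldots\subset L'_q=L'$ be series as in the hypothesis. The subspaces
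$$\Hom_k(L,L'_{j-1})+\Hom_k(L/L_i,L'_j)\qquad(1\leq j\leq q,\;\; 0\leq i\leq p)$$
form a chain of $\Lambda'$-subbimodules of $S$, and each of them is a sum of spaces $f_{P'}Sf_P$. The factors of this chain are the bimodules $\Hom_k(L_i/L_{i-1},L'_j/L'_{j-1})$. They are simple because $k$ is algebraically closed. Now apply (\ref{lines}).\hb

\begin{lemma}\label{compare} Let $(\Lambda',U',u',\pi')$ be a second stage such that $\Lambda'\subset\Lambda$ and
$$\dim\Lambda-\dim\Lambda'\leq\dim U-\dim U'.$$
If $m$ lies in $u+U$ and in $u'+U'$, then its defects at the two stages satisfy $\kappa'\leq\kappa$.
\end{lemma}

\proof This follows from (\ref{defect}), since $Z_{\Lambda'}(m)\subset Z_\Lambda(m)$.\hb

\subsection{Proof of Proposition \ref{induction}}

We use induction on $\dim U$, the case $U=0$ being trivial. Let $U'$ be the largest proper term of a series as in (S2), and put $S=U/U'=\Hom_k(L,L')$. Write $m=u+w$, and let $\ow$ be the class of $w$ in $S$. We are free to replace $m$ by a $\Lambda^\times$-conjugate.\\[1ex]
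By (S3), there is a derivation
$$\delta:\Lambda\rightarrow S,\qquad\delta(x)=[x,u]+U',$$
and it vanishes on all $f_P$ by (S1). As $J$ annihilates $S$, we have $\delta(xjy)=x\delta(j)y$ for $x,y\in\Lambda$ and $j\in J$. Thus $\delta(J)$ is a subbimodule of $S$, and it equals $S$ or $0$.\\[2ex]
{\bf Case 1: $\delta(J)=S$.} By (\ref{action}), conjugation by $1+j$ for $j\in J$ replaces $\ow$ by $\ow+\delta(j)$. So we can assume $\ow=0$, that is, $m\in u+U'$.\\[1ex]
The kernel $\Lambda'$ of $\delta$ is a subalgebra of codimension $\dim S$. It contains the $f_P$, which remain primitive, and it satisfies $[\Lambda',u]\subset U'$. Since $\Lambda'+J=\Lambda$, the simple $\Lambda$-modules remain simple over $\Lambda'$. By Lemma \ref{refine}, the tuple $(\Lambda',U',u,\pi)$ is a stage. By Lemma \ref{compare}, the defect of $m$ at this stage is at most $\kappa$, and the inductive hypothesis gives the claim.\\[2ex]
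In the remaining cases we have $\delta(J)=0$. Then $\delta$ is a derivation of $\Lambda/J$, a product of matrix algebras, and so it is inner. Choose $s\in S$ such that $\delta(x)=xs-sx$ for all $x\in\Lambda$. Since $s$ commutes with the $f_P$, we have
\begin{equation}\label{diagonal}
s\in\bigoplus_{P\in\pi}f_PSf_P.
\end{equation}
By (\ref{action}), conjugating $m$ by $g\in\Lambda^\times$ replaces $s+\ow$ by $g(s+\ow)g^{-1}$.\\[2ex]
{\bf Case 2: $\delta(J)=0$ and $L\not\simeq L'$.} No $f_P$ acts non-trivially on both $L$ and $L'$. Hence $s=0$ by (\ref{diagonal}), and $\delta=0$. Using the action of $\GL(L)\times\GL(L')$, we can assume that $\ow$ maps $r$ distinct coordinate lines $f_{P_1}L,\ldots,f_{P_r}L$ onto $r$ distinct coordinate lines $f_{P'_1}L',\ldots,f_{P'_r}L'$ and annihilates all the others, where $r\geq 0$ is its rank. The $2r$ blocks $P_i$, $P'_i$ are pairwise distinct. By (\ref{lines}), $\ow$ is the class of a sum $\sum_ic_i\varepsilon_i$, where $c_i\in k^\times$ and $\varepsilon_i\in U\setminus U'$ is an arrow from $P_i$ to $P'_i$. Define
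$$u'=u+\sum_{i=1}^rc_i\varepsilon_i,\qquad\Lambda'=\{x\in\Lambda\, :\, x\ow=\ow x\},$$
and let $\pi'$ arise from $\pi$ by uniting $P_i$ and $P'_i$ for each $i$. Then $m\in u'+U'$ and $J\subset\Lambda'$. We verify that $(\Lambda',U',u',\pi')$ is a stage.\\[1ex]
The idempotents attached to the blocks of $\pi'$ commute with $u$ and with every $\varepsilon_i$. So they commute with $u'$ and belong to $\Lambda'$. Those of the unchanged blocks remain primitive. For $f=f_{P_i}+f_{P'_i}$, we have $f\Lambda f/fJf\simeq k\times k$, and the condition $x\ow=\ow x$ cuts out the diagonal. Thus $f\Lambda'f$ is local, and (S1) holds.\\[1ex]
The algebra $\Lambda'$ preserves $\Ker\ow\subset L$ and $\Imm\ow\subset L'$, which are sums of coordinate lines. It induces the full endomorphism algebra on each of the spaces
$$\Ker\ow,\qquad L/\Ker\ow,\qquad\Imm\ow,\qquad L'/\Imm\ow,$$
and on every simple $\Lambda$-module other than $L$ and $L'$. So Lemma \ref{refine} yields (S2). For $x\in\Lambda'$, the element $[x,u']$ of $U$ has class $\delta(x)+x\ow-\ow x=0$ in $S$, which is (S3).\\[1ex]
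Since $\Lambda'$ is the kernel of a linear map from $\Lambda$ to $S$, Lemma \ref{compare} shows that the new defect is at most $\kappa$. By induction, there exists $g\in(\Lambda')^\times$ such that the support of $gmg^{-1}-u'\in U'$ is the union of a $\pi'$-forest $T'$ and at most $\kappa$ further arrows. The support of $gmg^{-1}-u$ is obtained by adding $\varepsilon_1,\ldots,\varepsilon_r$. These arrows form a matching on the set $\pi$, whose contraction gives $\pi'$. Therefore $T'\cup\{\varepsilon_1,\ldots,\varepsilon_r\}$ is a $\pi$-forest, as required.\\[2ex]
{\bf Case 3: $\delta(J)=0$, $L=L'$ and $\dim L=1$.} Now $S$ is spanned by the class of an arrow $\varepsilon$ with both ends in the same block, and $\Lambda$ acts on $S$ by the same character from both sides. In particular, $\delta=0$. Let $\ow$ be the class of $c\varepsilon$, and put $u'=u+c\varepsilon$. Then $u'$ commutes with all $f_P$, and $[\Lambda,u']\subset U'$. So $(\Lambda,U',u',\pi)$ is a stage, and $m\in u'+U'$.\\[1ex]
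Neither $\Lambda$ nor $m$ has changed, so (\ref{defect}) shows that the new defect equals $\kappa-1$. By induction, the support of some $gmg^{-1}-u'$ is the union of a $\pi$-forest and at most $\kappa-1$ further arrows. Passing to $gmg^{-1}-u$ adds at most the arrow $\varepsilon$.\\[2ex]
{\bf Case 4: $\delta(J)=0$, $L=L'$ and $n=\dim L\geq 2$.} Number the coordinate lines of $L$, and let $\mathfrak{b}\subset\End_k(L)=S$ be the resulting algebra of upper triangular matrices. Since $k$ is algebraically closed, we can conjugate $m$ so that $s+\ow\in\mathfrak{b}$. The matrix $s$ is diagonal by (\ref{diagonal}), and thus $\ow\in\mathfrak{b}$. Let $\Lambda'\subset\Lambda$ and $U''\subset U$ be the inverse images of $\mathfrak{b}$. Then $m\in u+U''$, and we verify that $(\Lambda',U'',u,\pi)$ is a stage.\\[1ex]
The $f_P$ act diagonally on $L$, so they lie in $\Lambda'$, and (S1) holds. For $x\in\Lambda'$, the matrix $\delta(x)=xs-sx$ is upper triangular, which gives (S3). By Lemma \ref{refine}, $U'$ has a composition series over $\Lambda'$ consisting of coordinate subspaces. It remains to treat $U''/U'=\mathfrak{b}$. List the matrix units $E_{ij}$, $i\leq j$, in order of weakly decreasing $j-i$. The spans of the initial segments of this list form a composition series of the bimodule $\mathfrak{b}$, and their inverse images are coordinate subspaces by (\ref{lines}). This proves (S2).\\[1ex]
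Finally, we have
$$\dim\Lambda-\dim\Lambda'=\frac{n(n-1)}{2}=\dim U-\dim U''>0.$$
By Lemma \ref{compare} the new defect is at most $\kappa$, and the inductive hypothesis applies.\hb

\remark In the terminology of \cite{CB}, Case 1 is a regularization and Case 2 is an edge reduction. In Case 4, the algebra $\Lambda'$ need not contain the centralizer of $m$, so the procedure does not produce a canonical form. By Lemma \ref{compare}, this loss can only lower the defect.

\section{Coefficient quivers of indecomposables}\label{quivers}

\subsection{The bound by self-extensions}

\begin{theorem}\label{main} Every representation $M$ of $Q$ satisfies
$$z(M)\leq\dim\Ext^1_Q(M,M).$$
If $M$ is indecomposable, it has a basis whose coefficient quiver consists of a spanning tree with all coefficients equal to $1$, together with at most $\dim\Ext^1_Q(M,M)$ further arrows. In particular, $M$ is then given by matrices with at most
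$$\dim M-1+\dim\Ext^1_Q(M,M)$$
non-zero entries.
\end{theorem}

\proof Choose any basis $B$ of $M$. Let $A=\prod_i\End_k(M_i)$, let $e_b$ be the projection onto the line spanned by $b\in B$, let $W=R_d$, and let ${\cal E}$ consist of the matrix units in the summands of $R_d$. Each summand $\Hom_k(M_i,M_j)$ is zero or a simple $A$-bimodule, so these data form a matrix problem.\\[1ex]
The subspace $[A,M]$ is the image of the map (\ref{ringelmap}), and thus $W/[A,M]\simeq\Ext^1_Q(M,M)$. For $g\in A^\times=G_d$, the quiver $\Gamma(gMg^{-1})$ is the coefficient quiver of $M$ with respect to the basis $g^{-1}B$. The first claim now follows from Theorem \ref{general}. If $M$ is indecomposable, this coefficient quiver is connected, and we apply Lemma \ref{rescale} to one of its spanning trees.\hb

For $\Ext^1_Q(M,M)=0$, this is the theorem of \cite{Ri2} over an algebraically closed field. Together with (\ref{euler}), the theorem also gives:

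\begin{corollary}\label{bricks} Every Schur representation $M$ of dimension type $d$ satisfies $z(M)\leq 1-\langle d,d\rangle$. Consequently, there are finitely many affine subspaces of $R_d$ which together meet the orbit of every Schur representation, each of them given by entries $1$ along a spanning tree and at most $1-\langle d,d\rangle$ free entries.
\end{corollary}

Stable representations are Schur, and a non-empty moduli space of stable representations has dimension $1-\langle d,d\rangle$. So all points of such a moduli space, including the most special ones, can be written down with no more free entries than its dimension.

\subsection{A refinement for filtered representations}

A representation with many self-extensions often has subrepresentations which a general representation does not have. These can be used to improve the bound.

\begin{theorem}\label{filtered} Let $0=F_0\subset F_1\subset\ldots\subset F_l=M$ be a chain of subrepresentations, and let $d^s$ be the dimension type of $F_s/F_{s-1}$. Then
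$$z(M)\leq\dim\Ext^1_Q(M,M)+\sum_{s<t}\langle d^s,d^t\rangle.$$
\end{theorem}

\proof Choose $I$-graded complements $M^s$ of $F_{s-1}$ in $F_s$, and a basis of $M$ which is a union of bases of the $M^s$. Define
$$A=\bigoplus_{i\in I}\bigoplus_{s\geq t}\Hom_k(M^s_i,M^t_i),\qquad W=\bigoplus_{\alpha:i\rightarrow j}\bigoplus_{s\geq t}\Hom_k(M^s_i,M^t_j),$$
with idempotents and matrix units as before. Then $M\in W$. List the non-zero summands of $W$ in order of weakly decreasing $s-t$. Multiplication by $A$ from either side maps a summand into the sum of itself and of summands with larger $s-t$. The initial segments of the list therefore span a composition series of $W$, and we have a matrix problem.\\[1ex]
The centralizer of $M$ in $A$ is contained in $\End_Q(M)$. Thus
$$\dim W/[A,M]\leq\dim W-\dim A+\dim\End_Q(M)=\dim\End_Q(M)-\sum_{s\geq t}\langle d^s,d^t\rangle.$$
By (\ref{euler}), the right hand side is the claimed bound. Apply Theorem \ref{general}.\hb

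\example Let $Q$ be an acyclic quiver of extended Dynkin type, and let $M$ be an indecomposable of regular length $l$ in a tube of rank $r\geq 2$. Then $\dim\Ext^1_Q(M,M)=\lfloor l/r\rfloor$. For the regular composition series of $M$, the number $\langle d^s,d^t\rangle$ equals $1$ if $t-s\equiv 0$, equals $-1$ if $t-s\equiv-1$ modulo $r$, and vanishes otherwise. Hence
$$\sum_{s<t}\langle d^s,d^t\rangle=\sum_{q=1}^{\lfloor l/r\rfloor}\big((l-qr)-(l-qr+1)\big)=-\lfloor l/r\rfloor,$$
and the theorem gives $z(M)=0$. This recovers the fact that $M$ is a tree module \cite[Proposition 8]{Ki}.

\section{Lower bounds}\label{lower}

We first show that Theorem \ref{main} cannot be improved for any Schur root.

\begin{proposition}\label{sharp} Let $d$ be a Schur root. For all $M$ in a dense open subset of $R_d$, we have
$$z(M)=\dim\Ext^1_Q(M,M)=1-\langle d,d\rangle.$$
\end{proposition}

\proof By Lemma \ref{rescale}, the indecomposables $M\in R_d$ with $z(M)\leq c$ are contained in finitely many sets $G_d\cdot X$, where $X\subset R_d$ is an affine subspace of dimension at most $c$. The scalars in $G_d$ act trivially, so
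$$\dim G_d\cdot X\leq\dim G_d-1+c=\dim R_d+c-(1-\langle d,d\rangle).$$
For $c<1-\langle d,d\rangle$, the closures of these sets are proper subvarieties of $R_d$. A Schur representation outside of them satisfies $z(M)\geq 1-\langle d,d\rangle$, and Corollary \ref{bricks} gives equality.\hb

Next we show that the hypothesis on the endomorphism ring cannot be dropped from Corollary \ref{bricks}. Let $Q$ be the Kronecker quiver, with two vertices and two parallel arrows. Let $N_n$ be the representation on $(k^n,k^n)$ given by the identity matrix and the Jordan block of size $n$ with eigenvalue $1$. It is indecomposable, with endomorphism ring $k[t]/(t^n)$. Its dimension type $d$ satisfies $1-\langle d,d\rangle=1$, whereas $\dim\Ext^1_Q(N_n,N_n)=n$.

\begin{proposition}\label{jordan} Suppose that all binomial coefficients $\binom{n}{i}$, $0\leq i\leq n$, are non-zero in $k$. Then
$$z(N_n)\geq\log_2(n+1).$$
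In particular, over any algebraically closed field, the cycle number of an indecomposable of dimension type $d$ is not bounded by a function of $\langle d,d\rangle$.
\end{proposition}

\proof Let $X$ and $Y$ be the matrices of $N_n$ in an arbitrary basis, and let $\Gamma$ be the coefficient quiver. Then $\det(tX-Y)$ is a non-zero multiple of $(t-1)^n$, and so it has $n+1$ non-zero coefficients. Expand this determinant into products of entries of $tX$ and $-Y$. The non-zero products correspond to the perfect matchings of $\Gamma$, that is, to the sets of arrows meeting each vertex exactly once. Each product is a monomial in $t$, so there are at least $n+1$ perfect matchings.\\[1ex]
All perfect matchings have the same image under the boundary map ${\bf F}_2^{\{{\rm arrows}\}}\rightarrow{\bf F}_2^{\{{\rm vertices}\}}$, whose kernel has $2^{z(\Gamma)}$ elements. Thus $n+1\leq 2^{z(\Gamma)}$.\\[1ex]
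The hypothesis holds for all $n$ in characteristic zero. In characteristic $p$ it holds for all $n=p^a-1$, since then $(t-1)^n=1+t+\ldots+t^n$.\hb

\remark If the characteristic is not $2$, we obtain $z(N_2)=2=\dim\Ext^1_Q(N_2,N_2)$. So the bound of Theorem \ref{main} is also attained by an indecomposable which is not Schur. For $n\geq 2$, the dimension type of $N_n$ is divisible. We do not know whether $z(M)\leq 1-\langle d,d\rangle$ holds for all indecomposables of indivisible dimension type $d$.

\section{Projective presentations}\label{pres}

In the presence of relations, the cycles of a coefficient quiver are not controlled by self-extensions. For example, the sincere indecomposable representation of a commutative square is projective, but its coefficient quiver is the square. A uniform statement is obtained if modules are described by their presentations instead.\\[1ex]
Let $H$ be a basic algebra with a complete set $(\eta_i)_{i\in I}$ of primitive orthogonal idempotents. Choose a maximal chain of two-sided ideals
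$$H=H_0\supset H_1\supset\ldots\supset H_N=0.$$
Its factors are one-dimensional. We can therefore choose elements $h_r\in H_{r-1}\setminus H_r$, each lying in one of the spaces $\eta_iH\eta_j$, and they form a basis of $H$.\\[1ex]
A homomorphism
$$\varphi:P^1=\bigoplus_{b\in B_1}H\eta_{i(b)}\rightarrow P^0=\bigoplus_{c\in B_0}H\eta_{i(c)}$$
is right multiplication by a matrix with entries $\varphi_{bc}\in\eta_{i(b)}H\eta_{i(c)}$. Let $\Gamma(\varphi)$ be the quiver on the disjoint union of $B_1$ and $B_0$ which has one arrow $b\rightarrow c$ for each $h_r$ occurring in $\varphi_{bc}$. We denote by $\tau$ the Auslander--Reiten translation (see \cite{ARS}).

\begin{theorem}\label{presentations} Every $H$-module $M$ has a minimal projective presentation $\varphi$ such that
$$z(\Gamma(\varphi))\leq\dim\Hom_H(M,\tau M).$$
\end{theorem}

\proof Start with any minimal presentation $\varphi:P^1\rightarrow P^0$. Let
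$$A=\End_H(P^1)\times\End_H(P^0),\qquad W=\Hom_H(P^1,P^0),$$
where $A$ acts on $W$ from the left through its second factor, and from the right through its first factor. Let the $e_b$ be the projections onto the given indecomposable summands, and let ${\cal E}$ consist of the matrices with a single non-zero entry, equal to some $h_r$. The matrices with entries in $H_r$ form a subbimodule $W_r$, which is a coordinate subspace. If $h_r\in\eta_iH\eta_j$, then $W_{r-1}/W_r$ is the space of all scalar matrices between the copies of $H\eta_i$ in $P^1$ and the copies of $H\eta_j$ in $P^0$. This bimodule is simple or zero, so we have a matrix problem.\\[1ex]
The $A^\times$-conjugates of $\varphi$ are minimal presentations of $M$. By Theorem \ref{general}, it remains to compute the dimension of $W/[A,\varphi]$; the computation is standard (compare \cite{DF}). We have $[A,\varphi]=\End_H(P^0)\varphi+\varphi\End_H(P^1)$. As $P^1$ and $P^0$ are projective, $W/[A,\varphi]$ is the cokernel of the map
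$$\Hom_H(P^0,M)\rightarrow\Hom_H(P^1,M)$$
induced by $\varphi$. Its dual is the kernel of $\Hom_H(M,\nu P^1)\rightarrow\Hom_H(M,\nu P^0)$, where $\nu$ is the Nakayama functor. Since $\tau M$ is the kernel of $\nu\varphi$, this space is $\Hom_H(M,\tau M)$.\hb

\end{document}
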